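\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\hf}{\tfrac12}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the balance and the bias of the signs of Hardy's $Z$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta-function, Hardy's function, positive and negative values, arc length, bias}
\subjclass[2020]{Primary 11M06; Secondary 11M26}

\begin{abstract}
Assuming the Riemann hypothesis, we prove that the curve $t\mapsto\zeta(\hf+it)$ has asymptotically one half of its length on the set where Hardy's function $Z(t)$ is positive. This holds in every interval $[T,T+H]$ with $T^{1/4+\e}\le H\le T$, and it is the analogue for arc length of a conjecture of Gonek and Ivi\'c. We also find a permanent bias: up to height $T$, the negative part of the curve is longer than the positive part by $(0.9918\ldots+o(1))(T/2\pi)^{3/4}$. Both results are cases of a formula for the mean of an arbitrary odd homogeneous function of degree one in $Z$ and $Z'$. The distribution of $Z(t)$ with respect to Lebesgue measure is shown to be asymmetric on the scale $T^{3/4-\e}$, and the sum of $Z$ over its stationary points is evaluated unconditionally.
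\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write the functional equation of the zeta-function as $\zeta(s)=\chi(s)\zeta(1-s)$, and let $\theta(t)$ be the continuous function with $\chi(\hf+it)=e^{-2i\theta(t)}$ and $\theta(0)=0$. Hardy's function
$$
Z(t)=e^{i\theta(t)}\zeta(\hf+it)
$$
is real for real $t$. Let $I_+(T,H)$ and $I_-(T,H)$ be the subsets of $(T,T+H]$ on which it is positive and negative respectively, and let $\mu$ be Lebesgue measure.

Gonek and Ivi\'c \cite{GI} conjectured that the two signs share an interval equally, even a rather short one. They proved that $\mu(I_\pm(T,T))\gg T$. Assuming the Riemann hypothesis (RH) and the pair correlation conjecture, they proved that $\mu(I_\pm(0,T))\ge 0.32909\,T$ for large $T$. Two questions are left open by such bounds: whether the signs are asymptotically balanced, and whether there is a bias of lower order.

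Asymptotic balance has been proved for weights that turn the sign into an odd power of $Z$. Ivi\'c \cite{Iv} showed that
\begin{equation}\label{first}
\int_0^TZ(t)\dd t\ll T^{1/4+\e},
\end{equation}
and Korolev \cite{Ko} and Jutila \cite{Ju} removed the $\e$. Recently J\"a\"asaari \cite{Ja} obtained a power saving for $\int_0^TZ(t)^3\dd t$. These results give the balance for the weights $|Z|$ and $|Z|^3$, and they show no bias.

Here we answer both questions, on RH, for an infinite-dimensional class of weights for which no such reduction to a polynomial is available. The most natural of them is arc length on the curve $t\mapsto\zeta(\hf+it)$. Put
$$
L_\pm(T,H)=\int_{I_\pm(T,H)}|\zeta'(\hf+it)|\dd t,
\qquad
C_0=\frac{4\sqrt2\,\pi}{3}\cos\Big(\frac\pi8\Big)\log2=3.7935\ldots .
$$

\begin{thm}\label{thm:arc}
Assume RH and fix $\e>0$. Uniformly for $T^{1/4+\e}\le H\le T$ we have
\begin{equation}\label{balance}
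L_+(T,H)\sim L_-(T,H)\qquad(T\to\infty).
\end{equation}
Moreover
\begin{equation}\label{bias}
L_-(0,T)-L_+(0,T)=C_1\Big(\frac T{2\pi}\Big)^{3/4}+O\Big(\frac{T^{3/4}}{\log T}\Big),
\end{equation}
where
$$
C_1=\frac{2C_0}{\pi}\Big(\frac13+\frac1{3\cdot5}+\frac1{3\cdot5\cdot7}+\cdots\Big)=0.9918\ldots .
$$
\end{thm}

Thus, unlike Chebyshev's bias for primes, this bias is never reversed once $T$ is large. Note also that \eqref{balance} is obtained without an asymptotic formula for either side.

Since
\begin{equation}\label{speed}
|\zeta'(\hf+it)|^2=\theta'(t)^2Z(t)^2+Z'(t)^2,
\end{equation}
Theorem~\ref{thm:arc} is a statement about the point $(\theta'Z,Z')$ of the plane. It is a case of our main result. Call a Borel function $F:\mathbb R^2\to\mathbb R$ \emph{admissible} if
$$
F(ku,kv)=kF(u,v)\quad(k\in\mathbb R),\qquad |F(u,v)|\le\sqrt{u^2+v^2}.
$$
No continuity is required.

\begin{thm}\label{thm:general}
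Assume RH and fix $\e>0$. Uniformly for admissible $F$ and $0<H\le T$, we have
\begin{align}
\int_T^{T+H}F\big(\theta'(t)Z(t),Z'(t)\big)\dd t&\ll T^{1/4+\e}+HT^{-1/4+\e},\label{short}\\
\int_0^{T}F\big(\theta'(t)Z(t),Z'(t)\big)\dd t&=C(F)\Big(\frac T{2\pi}\Big)^{3/4}+O\Big(\frac{T^{3/4}}{\log T}\Big),\label{long}
\end{align}
with the constant $C(F)$ given by \eqref{CF}. If $B(s)=\sum_{n\le N}\beta_nn^{-s}$ with $|\beta_n|\le1$ and $N\le T$, then also
\begin{equation}\label{moll}
\int_T^{2T}F\big(\theta'(t)Z(t),Z'(t)\big)\,|B(\hf+it)|^2\dd t\ll NT^{3/4+\e}.
\end{equation}
\end{thm}

By \eqref{short}, the direction of $(\theta'Z,Z')$ lies in any Borel set of directions for asymptotically the same proportion of the arc length as it lies in the opposite set. By \eqref{moll}, the balance survives the insertion of the mollifier used in \cite{GI}. The case $F(u,v)=u$ of \eqref{moll} is essentially Lemma~1 of that paper.

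A bias of nearly the same order is present in Lebesgue measure. For $V>0$ let
$$
\Delta(T,V)=\mu\{0<t\le T: Z(t)>V\}-\mu\{0<t\le T: Z(t)<-V\}.
$$
A model with random signs would suggest that this is $O(T^{1/2+\e})$ uniformly in $V$. That is false.

\begin{thm}\label{thm:lebesgue}
Assume RH. Then
\begin{equation}\label{ZlogZ}
\int_0^TZ(t)\log|Z(t)|\dd t=C_0\Big(\frac T{2\pi}\Big)^{3/4}+O\Big(\frac{T^{3/4}}{\log T}\Big).
\end{equation}
For each $\e>0$ and every sufficiently large $T$ there are levels $V_+,V_->0$ such that
$$
\Delta(T,V_+)\ge T^{3/4-\e}\qquad\text{and}\qquad\Delta(T,V_-)\le-T^{3/4-\e}.
$$
\end{thm}

One form of the bias needs no hypothesis. The function $Z(t)$ extends holomorphically to $\Re t>0$. Let $\lambda$ run over the zeros of $Z'$ with $|\Im\lambda|\le1$, counted with multiplicity.

\begin{thm}\label{thm:heights}
Unconditionally,
$$
\sum_{1<\Re\lambda\le T}Z(\lambda)=-\frac{(e-2)C_0}{\pi}\Big(\frac T{2\pi}\Big)^{3/4}+O\Big(\frac{T^{3/4}}{\log T}\Big).
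$$
\end{thm}

On RH all large $\lambda$ are real (see Lemma~\ref{lem:disc}). The theorem then says that the total depth of the minima of $Z$ exceeds the total height of its maxima. It may be compared with the evaluations, on RH, of $\sum Z(\lambda)^2$ by Conrey and Ghosh \cite{CG} and of $\sum\zeta(\hf+i\lambda)$ by Pearce-Crump \cite{PC}. Neither of those sums changes when $Z$ is replaced by $-Z$.

Finally, the signs are also balanced for the reciprocal of the weight in Theorem~\ref{thm:arc}, and in much shorter intervals.

\begin{thm}\label{thm:recip}
Assume RH and that the zeros of $\zeta(s)$ are simple. Fix $\e>0$ and let $T^\e\le H\le T$. After each endpoint of $(T,T+H]$ has been moved suitably by at most $1$, we have
$$
\int_{I_+(T,H)}\frac{\dd t}{|\zeta'(\hf+it)|}\sim\int_{I_-(T,H)}\frac{\dd t}{|\zeta'(\hf+it)|}\qquad(T\to\infty).
$$
\end{thm}

So, under the stated hypotheses, the balance holds for the measures $|\zeta'(\hf+it)|^a\dd t$ with $a=1$ and $a=-1$. The conjecture of \cite{GI} is the intermediate case $a=0$. We do not prove it, and we obtain no new bound for $\mu(I_\pm)$ itself.

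The proofs start from the fact that on RH the function $\zeta'(s)/(\chi(s)\zeta'(1-s))$ has modulus $1$ on the critical line and less than $1$ to its right. This belongs to the circle of ideas of Levinson and Montgomery \cite{LM}. It lets us write every admissible function of $(\theta'Z,Z')$ as the real part of the boundary value of a holomorphic function, and then move the line of integration. The same principle, for functions of $Z'/Z$ alone, lies behind the Cauchy laws of Aizenman and Warzel \cite{AW} and Sodin \cite{So}. Such functions cannot detect the sign of $Z$, whereas functions of degree one can. To the right of the critical strip we expand in powers of $\zeta'/\zeta$, as in \cite{CG}. Stationary phase then produces a sum with the factor $(-1)^n$, so that the bias comes from the prime $2$.

\section{Lemmas for the proofs of the theorems}

Throughout, $T$ is large, $\e>0$ is small and fixed, and $\sigma_0=1+\e$. In the exponent of an error term, $\e$ may stand for a bounded multiple of $\e$. Implied constants depend at most on $\e$. Put
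$$
K(t)=\sqrt{t/2\pi},\qquad \ell(t)=\log K(t),\qquad \theta_0(t)=t\,\ell(t)-\frac t2-\frac\pi8 .
$$
For $s=\sigma+it$ with $t>0$, take the branch of $\chi(s)^{-1/2}$ that equals $e^{i\theta(t)}$ on the critical line, and define
$$
\cZ(s)=\chi(s)^{-1/2}\zeta(s),\qquad f(s)=-\frac12\frac{\chi'}{\chi}(s),\qquad D(s)=-\frac{\zeta'}{\zeta}(s),
$$
$$
y(s)=\frac{D(s)}{f(s)},\qquad z(s)=\frac{y(s)}{2-y(s)}=\frac{-\zeta'(s)}{2f(s)\zeta(s)+\zeta'(s)} .
$$
Then $\cZ(\hf+it)=Z(t)$, $f(\hf+it)=\theta'(t)$ and
\begin{equation}\label{Zprime}
\cZ'=f\cZ\,(1-y).
\end{equation}
By Stirling's formula, in any fixed vertical strip,
\begin{equation}\label{stirling}
f(s)=\ell(t)+O(1/t),\qquad \chi(s)^{-1/2}=K(t)^{\sigma-1/2}e^{i\theta_0(t)}\big(1+O(1/t)\big).
\end{equation}
Write $\theta'(t)Z(t)+iZ'(t)=Re^{i\phi}$, so that $R=|\zeta'(\hf+it)|$. Since $\cZ'(\hf+it)=-iZ'(t)$, on the critical line we have
\begin{equation}\label{boundary}
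-\chi^{-1/2}\zeta'=Re^{i\phi},\qquad \chi^{-1/2}(2f\zeta+\zeta')=Re^{-i\phi},\qquad z=e^{2i\phi}.
\end{equation}
On RH we use freely the bounds $\zeta(s),\zeta'(s)\ll t^\e$ for $\sigma\ge\hf$ and $t\ge1$.

\begin{lem}\label{lem:disc}
Assume RH. For $\hf<\sigma\le3$ and $t$ sufficiently large,
$$
\Re y(s)<1\qquad\text{and}\qquad 1-|z(s)|\gg\sigma-\hf .
$$
\end{lem}

\begin{proof}
For $\sigma\ge5/4$ we have $y\ll1/\log t$, and both claims are clear. Let $\hf<\sigma\le5/4$ and $\delta=\sigma-\hf$. For Riemann's $\xi$-function we have $\xi'/\xi=\zeta'/\zeta+\eta$, where
$$
\eta(s)=\frac1s+\frac1{s-1}-\frac12\log\pi+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac s2\Big).
$$
Hence $f(s)=\hf(\eta(s)+\eta(1-s))$ and
$$
f\,(1-y)=\frac{\xi'}{\xi}+\kappa,\qquad\text{where }\ \kappa(s)=\hf\big(\eta(1-s)-\eta(s)\big).
$$
On the critical line $f$ is real and $\kappa$ is purely imaginary. Stirling's formula gives $\kappa\ll1$ and $f',\kappa'\ll1/t$. Therefore $\Im f$ and $\Re\kappa$ are $O(\delta/t)$.

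Let $Q=\sum_\rho|s-\rho|^{-2}$, summed over the nontrivial zeros $\rho=\hf+i\gamma$. The Riemann--von Mangoldt formula gives $Q\gg\log t$, and the Hadamard product gives $\Re\,\xi'/\xi(s)=\delta Q$. By \cite[Theorem 9.6(A)]{Ti},
$$
\frac{\xi'}{\xi}(s)=\sum_{|\gamma-t|\le1}\frac1{s-\rho}+O(\log t)\ll Q .
$$
Consequently
$$
|f|^2\,\Re(1-y)=\Re\Big(\Big(\frac{\xi'}{\xi}+\kappa\Big)\overline f\Big)
=\big(\delta Q+O(\delta/t)\big)\Re f+O(\delta Q/t)>0 .
$$
This is the first claim, and it is equivalent to $|z|<1$.

Now apply the Schwarz--Pick lemma to $z$ in the disc with centre $5/4+it$ and radius $3/4$. With $a=|z(5/4+it)|\le\hf$ and $r=1-4\delta/3$, it gives $|z(s)|\le(a+r)/(1+ar)$. Hence $1-|z(s)|\ge(1-r)/3$.
\end{proof}

Let $F$ be admissible and put $g(\phi)=F(\cos\phi,\sin\phi)$. Then $|g|\le1$ and $g(\phi+\pi)=-g(\phi)$. The Fourier series of $g$ is therefore $\Re\sum_{k\ge0}c_ke^{i(2k+1)\phi}$, where
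$$
c_k=\frac1\pi\int_0^{2\pi}g(\phi)e^{-i(2k+1)\phi}\dd\phi,\qquad\sum_{k\ge0}|c_k|^2\le2 .
$$
For $|w|<1$ define
\begin{equation}\label{G}
\Phi(w)=\sum_{k\ge0}c_kw^k,\qquad G(w)=w\,\Phi\Big(\frac w{2-w}\Big)=\sum_{j\ge1}h_jw^j .
\end{equation}
The powers of $w/(2-w)$ have nonnegative Taylor coefficients, and their sum over $k\ge0$ is $1+\hf(w+w^2+\cdots)$. It follows that $|h_j|\le2$.

\begin{lem}\label{lem:shift}
Assume RH. Let $F$ and $B$ be as in Theorem~\ref{thm:general}, and put $P(s)=B(s)\overline{B(1-\bar s)}$. For $T\le U\le2T$,
$$
\int_T^UF(\theta'Z,Z')\,|B(\hf+it)|^2\dd t
=\Re\int_T^U\big(f\cZ\,G(y)P\big)(\sigma_0+it)\dd t+O(NT^{1/4+\e}).
$$
\end{lem}

\begin{proof}
For $0<r<1$ let $\Phi_r(w)=\sum_{k}c_kr^{2k+1}w^k$. Then $g_r(\phi)=\Re(e^{i\phi}\Phi_r(e^{2i\phi}))$ is the Poisson integral of $g$. Consider
$$
\Psi_r=-\chi^{-1/2}\zeta'\,\Phi_r(z)\,P
$$
on the rectangle $\hf\le\sigma\le\sigma_0$, $T\le t\le U$. The function $z$ is meromorphic, and $|z|<1$ inside the rectangle by Lemma~\ref{lem:disc}. So it has no pole on the boundary, and $\Psi_r$ is holomorphic on the closed rectangle. By \eqref{boundary},
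$$
\Re\Psi_r(\hf+it)=R\,g_r(\phi)\,|B(\hf+it)|^2 .
$$
The Cauchy--Schwarz inequality and Lemma~\ref{lem:disc} give, uniformly in $r$,
\begin{equation}\label{Phibound}
\Phi_r(z(s))\ll(1-|z(s)|^2)^{-1/2}\ll(\sigma-\hf)^{-1/2}\qquad(\hf<\sigma\le3).
\end{equation}
On the rectangle we also have $\chi^{-1/2}\zeta'\ll T^{1/4+\e}$ and $P\ll NT^\e$. Hence the horizontal sides contribute $O(NT^{1/4+\e})$, and Cauchy's theorem yields
$$
\int_T^UR\,g_r(\phi)|B(\hf+it)|^2\dd t=\Re\int_T^U\Psi_r(\sigma_0+it)\dd t+O(NT^{1/4+\e}).
$$

Let $r\to1$. Since $-\zeta'=f\zeta y$, the integrand on the right tends uniformly to $f\cZ\,G(y)P$. On the left, $|g_r|\le1$ and $g_r\to g$ outside a null set. The function $\tan\phi=Z'/(\theta'Z)$ is meromorphic and nonconstant, so the inverse image of a null set under $t\mapsto\phi$ is null. As $R\,g(\phi)=F(\theta'Z,Z')$, dominated convergence completes the proof.
\end{proof}

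The remaining lemmas are unconditional. For $j\ge1$ define $b_j(n)$ by
$$
\zeta(s)D(s)^j=\sum_{n=1}^\infty b_j(n)n^{-s}\qquad(\sigma>1).
$$
Thus $b_1=\log$ and $b_{j+1}=\Lambda*b_j$. By induction,
\begin{equation}\label{bj}
0\le b_j(n)\le(\log n)^j,\qquad b_j(n)=0\quad\text{if }n<2^j .
\end{equation}

\begin{lem}\label{lem:phase}
Suppose that $|a_j(n)|\le2b_j(n)$ for all $j,n\ge1$, and let
$$
A(s)=\sum_{j\ge1}f(s)^{1-j}\sum_{n\ge1}a_j(n)n^{-s},\qquad a(n)=\sum_{j\ge1}a_j(n)(\log n)^{1-j}\quad(n\ge2).
$$
For $T\le U\le2T$,
\begin{equation}\label{explicit}
\int_T^U(\chi^{-1/2}A)(\sigma_0+it)\dd t=2^{3/2}\pi e^{\pi i/8}\!\!\sum_{K(T)<n\le K(U)}\!\!(-1)^n\sqrt n\,a(n)+O(T^{1/4+\e}).
\end{equation}
If a factor $x^{-it}$ is inserted in the integrand, the integral is $O(T^{3/4+\e})$ uniformly in $x>0$.
\end{lem}

\begin{proof}
Write $K=K(T)$ and $M(n)=\sum_{j\ge1}j\,\ell(T)^{1-j}b_j(n)$. Since $D(\sigma_0)\le\ell(T)/4$ for large $T$, all the series converge absolutely. Using also \eqref{bj}, we have
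\begin{equation}\label{M}
\sum_{n\ge1}M(n)n^{-\sigma_0}\ll1,\qquad M(n)\ll\log^3T\quad(n\le2K).
\end{equation}
By \eqref{stirling}, up to an error $O(T^{1/4+\e})$ the integral equals
$$
\sum_{j,n}\frac{a_j(n)}{n^{\sigma_0}}\int_T^U\psi_j(t)\,e^{i\theta_0(t)}n^{-it}\dd t,
\qquad\psi_j(t)=K(t)^{\sigma_0-1/2}\ell(t)^{1-j}.
$$
On $[T,2T]$ we have $|\psi_j|+T|\psi_j'|\ll j\,\ell(T)^{1-j}T^{1/4+\e}$.

We use the following case of Lemma~2 of Gonek \cite{Go}. For $X$ large, $X\le Y\le2X$ and $r>0$,
\begin{multline*}
\int_X^Ye^{i\tau\log(\tau/er)}\dd\tau=\sqrt{2\pi r}\,e^{-ir+\pi i/4}\,\mathbf 1_{X<r\le Y}\\
+O\Big(1+\frac X{|X-r|+\sqrt X}+\frac X{|Y-r|+\sqrt X}\Big).
\end{multline*}
Taking $t=2\tau$ and $r=\pi n^2$, we obtain for $T\le u\le 2T$
$$
\int_T^ue^{i\theta_0(t)}n^{-it}\dd t=2^{3/2}\pi e^{\pi i/8}(-1)^nn\,\mathbf 1_{K<n\le K(u)}+E_n(u).
$$
Here $E_n(u)\ll1$ unless $K/2\le n\le2K$, and in that range
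$$
E_n(u)\ll\frac K{1+|n-K|}+\frac K{1+|n-K(u)|}.
$$
By \eqref{M} it follows that $\sum_nM(n)n^{-\sigma_0}|E_n(u)|\ll1$, uniformly in $u$.

Now insert the weights $\psi_j$ by partial integration. The terms $E_n$ contribute $O(T^{1/4+\e})$ in total. The main terms give the sum in \eqref{explicit}, because $\psi_j(2\pi n^2)=n^{\sigma_0-1/2}(\log n)^{1-j}$.

For the last assertion, the second derivative test \cite[Lemma 4.4]{Ti} gives $\int_T^ue^{i\theta_0(t)}(nx)^{-it}\dd t\ll T^{1/2}$, and we use the same partial integration.
\end{proof}

\begin{lem}\label{lem:alt}
Let $x$ be large, $\cL=\log x$ and $\alpha_j=(j-1)\log2/(j-1)!$. Uniformly for $1\le j\le2\cL$,
$$
\sum_{n\le x}(-1)^nb_j(n)=x\cL^{j-1}\Big(\alpha_j+O\big(2^{-j}\cL^{-1}+\cL^{-3}\big)\Big).
$$
\end{lem}

\begin{proof}
Let $q(s)=\log2/(2^s-1)$. Subtracting twice the contribution of the odd integers from the full series, we find that
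$$
D_j(s):=\sum_{n\ge1}\frac{(-1)^nb_j(n)}{n^s}=\zeta(s)\Big(D(s)^j-2(1-2^{-s})\big(D(s)-q(s)\big)^j\Big).
$$
Apply Perron's formula on $\sigma=1+1/\cL$, truncated at height $e^{\sqrt\cL}$. Since $j\le2\cL$, we have $D(1+1/\cL)^j\ll\cL^j$ and $b_j(n)\ll\cL^j$ for $n\le2x$. The truncation error is therefore $O(x\cL^{j+1}e^{-\sqrt\cL})$.

Move the contour to $\sigma=1-c/\sqrt\cL$, where $c>0$ is a small absolute constant. On the new contour the classical estimates in the zero-free region \cite[Theorem 6.7]{MV} give $\zeta,D\ll\sqrt\cL$, and so $D_j\ll\cL^{j+1}$. Hence the sum in the lemma is the residue of $D_j(s)x^s/s$ at $s=1$, plus $O(x\cL^{j-4})$.

Put $s=1+w$. Choose a fixed disc $|w|\le w_0<\hf$ on which $wD$ and $w(D-q)$ are holomorphic and at most $2$ in modulus. We have
$$
\frac{w^jD_j(s)}{s}=\frac{\zeta(s)}s\Big((wD)^j-(2-2^{-w})(wD-wq)^j\Big).
$$
At $w=0$ we have $wD=1$ and $q=\log2$. So the bracket vanishes there, and its derivative is $(j-1)\log2$. The displayed function is thus holomorphic in the disc, and it is $O(2^j)$ on the boundary. Consequently it equals $(j-1)\log2+O(2^j|w|)$. Integrating around $|w|=4/\cL$, we see that the residue is
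$$
\alpha_jx\cL^{j-1}+O\big(x\,2^j(4/\cL)^{2-j}\big)=x\cL^{j-1}\big(\alpha_j+O(2^{-j}\cL^{-1})\big).\qedhere
$$
\end{proof}

\begin{lem}\label{lem:main}
Let $G(w)=\sum_{j\ge1}h_jw^j$ be any power series with $|h_j|\le2$, and put
$$
\Gamma_G=\frac{4\sqrt2\,\pi\log2}{3}\,e^{\pi i/8}\sum_{j\ge2}\frac{h_j}{(j-2)!}.
$$
For $T\le U\le2T$, the integral $J=\int_T^U(f\cZ\,G(y))(\sigma_0+it)\dd t$ satisfies
\begin{align}
J&\ll T^{1/4+\e}+(U-T)T^{-1/4+\e},\label{J1}\\
J&=\Gamma_G\big(K(U)^{3/2}-K(T)^{3/2}\big)+O(T^{3/4}/\log T).\label{J2}
\end{align}
\end{lem}

\begin{proof}
We have $f\zeta\,G(y)=\sum_jh_jf^{1-j}\zeta D^j$. So Lemma~\ref{lem:phase} applies with $a_j=h_jb_j$. By \eqref{bj}, $a(n)\ll\log^2n$. The sum in \eqref{explicit} has $O(1+(U-T)T^{-1/2})$ terms, and \eqref{J1} follows.

Only the indices $j\le2\ell(T)$ contribute to that sum. For these, Lemma~\ref{lem:alt} and partial summation give
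\begin{multline*}
\sum_{K(T)<n\le K(U)}\frac{(-1)^n\sqrt n\,b_j(n)}{(\log n)^{j-1}}
=\frac23\alpha_j\big(K(U)^{3/2}-K(T)^{3/2}\big)\\
+O\Big(T^{3/4}\Big(\frac{j\alpha_j+2^{-j}}{\log T}+\frac1{\log^3T}\Big)\Big).
\end{multline*}
Multiplying by $2^{3/2}\pi e^{\pi i/8}h_j$ and summing over $j$, we obtain \eqref{J2}.
\end{proof}

\section{Proof of Theorems~\ref{thm:arc} and~\ref{thm:general}}

Let $F$ be admissible and let $G$ be given by \eqref{G}. Lemma~\ref{lem:shift} with $B=1$, together with \eqref{J1}, gives \eqref{short}. Using \eqref{J2} instead and adding the results for dyadic intervals, we obtain \eqref{long} with
\begin{equation}\label{CF}
C(F)=\Re\,\Gamma_G=\frac{4\sqrt2\,\pi\log2}{3}\,\Re\Big(e^{\pi i/8}\sum_{j\ge2}\frac{h_j}{(j-2)!}\Big).
\end{equation}
Next, $P(\sigma_0+it)$ is a linear combination of functions $x^{-it}$, and the moduli of its coefficients have sum $O(N^{1+\e})$. So \eqref{moll} follows from Lemma~\ref{lem:shift} and the last assertion of Lemma~\ref{lem:phase}. This proves Theorem~\ref{thm:general}.

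For Theorem~\ref{thm:arc} take $F(u,v)=\sgn(u)\sqrt{u^2+v^2}$. For large $t$ we have $\theta'(t)>0$, and \eqref{speed} gives
$$
F(\theta'Z,Z')=\sgn Z(t)\,|\zeta'(\hf+it)| .
$$
By \eqref{short}, applied with a smaller $\e$, we get $L_+(T,H)-L_-(T,H)=o(H)$ in the stated range. On the other hand, moving the line of integration to $\sigma=2$ shows that $\int_T^{T+H}\zeta(\hf+it)\dd t=H+O(T^\e)$. Hence, by \eqref{speed},
$$
L_+(T,H)+L_-(T,H)\ge\int_T^{T+H}\theta'(t)|\zeta(\hf+it)|\dd t\gg H\log T .
$$
This proves \eqref{balance}.

It remains to compute $C(F)$. Here $g(\phi)=\sgn\cos\phi$, so that
$$
c_k=\frac4\pi\,\frac{(-1)^k}{2k+1},\qquad\Phi(w)=\frac4\pi\,\frac{\arctan\sqrt w}{\sqrt w}.
$$
If $w=1-\cos\vartheta$ with $\vartheta>0$ small, then $w/(2-w)=\tan^2(\vartheta/2)$, and so $G(w)=(2/\pi)\,\vartheta\sin\vartheta$. As a function of $w$, the quantity $p=\vartheta\sin\vartheta$ satisfies
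$$
(2w-w^2)\,p'=2w-w^2+(1-w)\,p .
$$
Its Taylor coefficients are therefore $p_1=2$, $p_2=-1/3$, and $p_j=(j-2)p_{j-1}/(2j-1)$ for $j\ge3$. Thus
$$
\frac{h_j}{(j-2)!}=-\frac2\pi\cdot\frac1{3\cdot5\cdots(2j-1)}\qquad(j\ge2).
$$
By \eqref{CF} we have $C(F)=-C_1$, and \eqref{bias} follows from \eqref{long}. \qed

\section{Proof of Theorem~\ref{thm:lebesgue}}

On RH the function $\log\zeta(s)$ is holomorphic for $\sigma>\hf$, $t\ge2$. Its imaginary part is $O(\log t)$ there, by \cite[Theorem 9.6(B)]{Ti}. Hence $\zeta\log\zeta$ extends continuously to the critical line and is $O(t^\e)$. On that line $\Re(\cZ\log\zeta)=Z\log|Z|$. Cauchy's theorem gives, for $T\le U\le2T$,
$$
\int_T^UZ(t)\log|Z(t)|\dd t=\Re\int_T^U(\cZ\log\zeta)(\sigma_0+it)\dd t+O(T^{1/4+\e}).
$$
We apply Lemma~\ref{lem:phase} with $a_j=0$ for $j\ge2$ and
$$
a_1(n)=\sum_{d\mid n,\ d>1}\frac{\Lambda(d)}{\log d}\le2b_1(n).
$$
The sum $\sum_{m\le x/d}(-1)^{dm}$ is $\lfloor x/d\rfloor$ for even $d$ and $O(1)$ for odd $d$. By Chebyshev's estimate, therefore,
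$$
\sum_{n\le x}(-1)^na_1(n)=\sum_{k\ge1}\frac1k\Big\lfloor\frac x{2^k}\Big\rfloor+O\Big(\frac x{\log x}\Big)=x\log2+O\Big(\frac x{\log x}\Big).
$$
Partial summation in \eqref{explicit}, followed by addition over dyadic intervals, gives \eqref{ZlogZ}.

Put $Y=T^{\e/2}$. For large $T$ we have $|Z(t)|<Y$ on $[0,T]$. By Fubini's theorem,
$$
\int_0^Y\Delta(T,V)\dd V=\int_0^TZ\dd t,\qquad
\int_0^Y\Delta(T,V)(1+\log V)\dd V=\int_0^TZ\log|Z|\dd t .
$$
So \eqref{first} and \eqref{ZlogZ} give
\begin{align*}
\int_0^Y\Delta(T,V)\log(Y/V)\dd V&\sim-C_0(T/2\pi)^{3/4},\\
\int_{1/T}^Y\Delta(T,V)\log(TV)\dd V&\sim C_0(T/2\pi)^{3/4}.
\end{align*}
In the second formula we have dropped the range $V<1/T$, which contributes at most $1$ because $|\Delta|\le T$. In each formula the logarithmic weight is nonnegative and has integral $O(Y\log T)$. The first therefore gives the level $V_-$, and the second gives $V_+$. \qed

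\section{Proof of Theorem~\ref{thm:heights}}

We do not assume RH in this section. The points $\hf+i\lambda$ are the zeros of $\cZ'$, or equivalently of $W=\zeta'+f\zeta$, in the strip $-\hf\le\sigma\le\frac32$. For large $t$ and $\sigma_0\le\sigma\le2$ we have $|y|<\hf$. By \eqref{Zprime} and the symmetry $\cZ(1-\bar s)=\overline{\cZ(s)}$, the zeros of large height lie in $1-\sigma_0<\sigma<\sigma_0$. In the closure of this strip the convexity bound gives $\cZ(s)\ll t^{1/4+\e}$.

The function $W$ has polynomial growth in vertical strips, and $|W(2+it)|\gg1$. By Jensen's formula it has $O(\log T)$ zeros within a bounded distance of $2+iT$. By \cite[\S3.9, Lemma $\alpha$]{Ti}, each interval $[T,T+1]$ then contains a height at which
$$
\frac{\cZ''}{\cZ'}=f+\frac{W'}W\ll\log^2T\qquad(1-\sigma_0\le\sigma\le\sigma_0).
$$
Let $T+2\le U\le3T/2$. Moving $T$ and $U$ to such heights changes the sum over $T<\Re\lambda\le U$ by $O(T^{1/4+\e})$.

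Integrate $\cZ\cZ''/\cZ'$ around the rectangle $1-\sigma_0\le\sigma\le\sigma_0$, $T\le t\le U$. The value of this function at $1-\bar s$ is minus the conjugate of its value at $s$. Hence
$$
\sum_{T<\Re\lambda\le U}Z(\lambda)=\frac1\pi\,\Re\int_T^U\frac{\cZ\cZ''}{\cZ'}(\sigma_0+it)\dd t+O(T^{1/4+\e}).
$$
Logarithmic differentiation of \eqref{Zprime} shows that, near the line $\sigma=\sigma_0$,
$$
\frac{\cZ\cZ''}{\cZ'}=\cZ\,\frac{f'}f+\frac{\mathrm d}{\mathrm ds}\Big(\cZ\big(1+\log(1-y)\big)\Big)+f\cZ\,G(y),
$$
where now
$$
G(w)=-(1-w)\log(1-w)=w-\sum_{j\ge2}\frac{w^j}{j(j-1)} .
$$
Since $f'\ll1/t$, the first two terms contribute $O(T^{1/4+\e})$. To the third we apply \eqref{J2}. Here $\sum_{j\ge2}h_j/(j-2)!=-(e-2)$, so $\Re\,\Gamma_G=-(e-2)C_0$. Adding the results for intervals in geometric progression proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:recip}}

By \cite[Theorem 13.22]{MV}, on RH every interval of length $1$ at a large height contains a point $t$ with
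$$
|\zeta(\sigma+it)|\ge\exp(-C\log t/\log\log t)\qquad(\hf\le\sigma\le2),
$$
where $C$ is absolute. Move $T$ and $T+H$ to such points, and put
$$
\Omega=\frac1{2f\zeta+\zeta'}=\frac1{f\zeta\,(2-y)} .
$$
Consider the rectangle $\hf\le\sigma\le3$, $T\le t\le T+H$. To the right of the critical line we have $|2-y|>1$, by Lemma~\ref{lem:disc}. On the line, \eqref{speed} and the simplicity of the zeros give $R>0$. So $\Omega$ is holomorphic on the closed rectangle, and it is at most $T^{\e/2}$ in modulus on the horizontal sides.

Take $g(\phi)=\sgn\cos\phi$, and let $\Phi_r$ and $g_r$ be as in the proof of Lemma~\ref{lem:shift}. By \eqref{boundary}, on the critical line
$$
\Re\big(\chi^{1/2}\,\Omega\,\Phi_r(z)\big)=g_r(\phi)/R .
$$
On $\sigma=3$ the function in parentheses is $O(T^{-5/4})$. We apply Cauchy's theorem, use \eqref{Phibound} on the horizontal sides, and let $r\to1$. This gives
\begin{equation}\label{recip}
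\int_T^{T+H}\frac{\sgn Z(t)}{|\zeta'(\hf+it)|}\dd t\ll T^{\e/2}.
\end{equation}

On $\sigma=3$ we have $\Re(1/\zeta)\ge2-\zeta(3)>3/4$, and so $\Re\,\Omega\gg1/\log T$. A second application of Cauchy's theorem therefore gives
$$
\int_T^{T+H}\frac{\dd t}{|\zeta'(\hf+it)|}\ge\Re\int_T^{T+H}\Omega(\hf+it)\dd t\gg\frac H{\log T},
$$
since the horizontal sides contribute $O(T^{\e/2})$ and $H\gg T^\e$. Comparison with \eqref{recip} completes the proof. \qed

\end{document}
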